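\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\tl}{\tilde{l}}
\newcommand{\smax}{s_{\rm max}}
\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\WF}{{\rm WF}_{\!a}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\large\bf Exact Lepton Sum Rules and Sparticle Mass Determination\\
at Hadron Colliders}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the laboratory distribution of the two leptons in
$\tchi^0_2\to\tl l\to\tchi^0_1 ll$ obeys a linear third order differential
equation whose only parameters are the three sparticle masses. The equation
holds at every $m_{ll}$ below the edge and for any momentum distribution and
polarization of $\tchi^0_2$. It does not require knowing which lepton was
emitted first. Because it is local, it gives sum rules which remain exact
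after $P_T$, rapidity, isolation and missing energy cuts. For the usual $P_T$
and rapidity cuts, and any $m_{ll}$ interval containing accepted signal, we
prove that the true masses are the only solution of the sum rules, whatever
the production process. Neither a peak nor an end point is needed. If the
$m_{ll}$ edge is measured, all three masses follow in closed form from ratios
of determinants of event averages. The results are analytic and hold at tree
level in the narrow width approximation. The size of the statistical error in
a given experiment is not evaluated.
\end{abstract}

\section{Introduction}

In supersymmetric models with conserved $R$ parity, every sparticle decay
chain ends in a particle which leaves the detector unseen. The sparticle
masses carry the information on supersymmetry breaking, but they cannot be
read off from resonance peaks. At a hadron collider the momentum distribution
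of the decaying sparticle is also unknown, since it depends on the heavier
part of the spectrum. One therefore looks for measurements which do not
depend on that distribution.

End points of invariant mass distributions have this property. They fix all
the masses if the chain has at least three steps \cite{HP}. Two steps suffice
if the same chain occurs twice in the event and the missing momentum is used
\cite{pair}; see \cite{review} for a review. For the single chain
\begin{equation}\label{chain}
\tchi^0_2\to\tl\,l_1,\qquad \tl\to\tchi^0_1\,l_2 ,
\end{equation}
there is only one end point, $m_{ll}^{\rm max}$, for three masses.

Nojiri, Toya and Kobayashi \cite{NTK} found a second constraint. As
$m_{ll}\to0$, the ratio of the lepton transverse momenta peaks at
$A^0_E=(m^2_{\tchi^0_2}-m^2_{\tl})/(m^2_{\tl}-m^2_{\tchi^0_1})$ or at its
inverse. At finite $m_{ll}$ the peak moves by an amount which depends on the
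$\tchi^0_2$ velocity. Cheng and Gu \cite{CG} later obtained a third
constraint from an approximate description of the $m_{ll}$ dependence of the
ratio. Agashe, Franceschini and Kim \cite{AFK} obtained three masses from two
energy peaks and the edge. Kawabata, Shimizu, Sumino and Yokoya
\cite{KSSY1,KSSY2} constructed weighted averages of a single lepton energy
which are exactly independent of the parent velocity. These later methods
rely on the isotropy of the decay in the selected sample, which $P_T$ and
rapidity cuts destroy.

In this paper we give a determination of the three masses which is
independent of the parent velocity and remains exact after the cuts. The
lepton pair distribution is a function of six variables, while the unknown
parent distribution is a function of three. Integral transforms of this kind
satisfy differential equations, as John showed for line integrals
\cite{John}. We find such equations for the chain (\ref{chain}) and combine
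them into one, Eq.~(\ref{master}), which is symmetric in the two leptons.
Integration by parts, used in the same way in statistics \cite{Stein}, then
gives weights whose averages vanish at the true masses. The use of weights
with vanishing average for mass measurement is due to \cite{KSSY1}. The new
point is that our weights can be confined to any region of lepton momenta,
and in particular to the detector acceptance.

Section 2 contains the derivation of the differential equation. In section 3
we obtain the sum rules in the presence of cuts, and check the equation
against moments which can be calculated directly. In section 4 we prove that
the solution for the masses is unique, give it in closed form, and compare
with earlier methods. Extensions and limitations are discussed in section 5.

\section{Distribution of lepton pairs at finite $m_{ll}$}

We work at tree level, with narrow sparticles and massless leptons. Let $P$,
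$p_1$, $p_2$ be the momenta of $\tchi^0_2$, $l_1$, $l_2$, and let
$s=m_{ll}^2=2p_1\cdot p_2$. We write $M=m_{\tchi^0_2}$ and
\begin{equation}
a=M^2-m^2_{\tl},\qquad b=m^2_{\tl}-m^2_{\tchi^0_1},\qquad
\smax=(m_{ll}^{\rm max})^2=\frac{ab}{m^2_{\tl}},
\end{equation}
\begin{equation}
A=\frac ab,\qquad B=\frac{a}{m^2_{\tl}},\qquad z=\frac{s}{\smax},\qquad
\sigma=\frac sb=Bz .
\end{equation}
Here $A$ is the asymmetry $A^0_E$ of \cite{NTK}, without the identification
of $A$ and $1/A$. The three numbers $A$, $B$, $\smax$ are equivalent to the
three masses,
\begin{equation}\label{masses}
m^2_{\tl}=\frac{A}{B^2}\,\smax,\qquad
m^2_{\tchi^0_2}=(1+B)\,m^2_{\tl},\qquad
m^2_{\tchi^0_1}=\Big(1-\frac BA\Big)m^2_{\tl}.
\end{equation}

The neutralino is a Majorana fermion. Its decay matrices into $\tl^+l^-$ and
$\tl^-l^+$ have equal normalization and are proportional to
$1\pm\alpha\,\vec S\cdot\hat p_1$ in its rest frame, where $\vec S$ is the
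spin operator and $\alpha$ is a constant \cite{spin}. Their sum is
proportional to the unit matrix, and the slepton decays isotropically. For
observables which ignore the sign of the charge of $l_1$, the polarization
and all spin correlations with the rest of the event therefore drop out. The
decay follows phase space, and the probability distribution of the leptons is
proportional to $zG\,d\nu$, where
\begin{equation}\label{G}
G=\int dF(P)\;s\,\delta(x_1-a)\,\delta(x_2-b-s),\qquad
d\nu=\frac{d^3p_1\,d^3p_2}{E_1E_2\,s^2},
\end{equation}
and $x_i=2P\cdot p_i$. The momentum distribution $F$ of $\tchi^0_2$ is an
arbitrary probability measure on the mass shell. We work in the connected six
dimensional region $\Omega=\{0<z<1\}$. Derivatives of $G$ are understood in
the sense of distributions, so $F$ need not be smooth.

We need three kinds of operators, all built from the lepton momenta alone.
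The first kind rescales the momenta,
\begin{equation}
D_i=\vec p_i\cdot\vec\nabla_i,\qquad D=D_1+D_2,\qquad X=D_1-D_2 .
\end{equation}
The operator $X$ changes the lepton energy asymmetry at fixed $m_{ll}$. The
second kind moves the direction of one lepton, with the other lepton and $s$
held fixed,
\begin{equation}\label{Ni}
N_i=\frac{s}{4P_{Ti}^2}\left(\frac{\partial^2}{\partial\eta_i^2}
+\frac{\partial^2}{\partial\phi_i^2}\right)_{s,\;p_{j\ne i}},\qquad
N=N_1+N_2 .
\end{equation}
The third is made from the Lorentz generators of the pair,
\begin{equation}
N_{12}=\frac14\big(\vec K^2-\vec J^{\,2}-X^2\big),\qquad
\vec K=\sum_iE_i\vec\nabla_i,\qquad \vec J=\sum_i\vec p_i\times\vec\nabla_i .
\end{equation}
The operators $X$, $N_i$ and $N_{12}$ commute with functions of $s$ and with
$D$.

Although it is written in collider variables, $N_i$ is Lorentz invariant. The
surface on which $p_2$ moves at fixed $p_1$ and $s$ is
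\begin{equation}\label{eps}
p_2(\epsilon)=p_2+\sqrt s\,\epsilon+|\epsilon|^2p_1 ,
\end{equation}
where $\epsilon$ lies in the spacelike plane orthogonal to $p_1$ and $p_2$.
The induced metric is $s|d\epsilon|^2=P_{T2}^2(d\eta_2^2+d\phi_2^2)$, so that
$N_2=\frac14\nabla_\epsilon^2$. The same holds for $N_1$.

On a function of $x_1$, $x_2$ and $s$, with $P$ fixed and
$\partial_i=\partial/\partial x_i$, these operators act as
\begin{equation}\label{act}
N_i=\partial_i\,\rho\,\partial_i,\qquad
N_{12}=\rho\,\partial_1\partial_2+\tfrac12(x_1\partial_1+x_2\partial_2),\qquad
\rho=x_1x_2-P^2s .
\end{equation}
For the first formula, write $P=(x_2p_1+x_1p_2)/s+P_\perp$, which gives
$s|P_\perp|^2=\rho$. Under (\ref{eps}), $x_2$ changes by
$2\sqrt s\,P\cdot\epsilon+|\epsilon|^2x_1$. Hence
$N_2=\rho\,\partial_2^2+x_1\partial_2$. For the second, evaluate the invariant
$\vec K^2-\vec J^{\,2}$ in the rest frame of $P$. There $\vec Jx_i=0$,
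$\vec Kx_i=2M\vec p_i$ and $\vec K^2x_i=3x_i$, so
\[
\vec K^2-\vec J^{\,2}=x_1^2\partial_1^2+x_2^2\partial_2^2
+2(x_1x_2-2P^2s)\partial_1\partial_2+3(x_1\partial_1+x_2\partial_2).
\]
Subtracting $X^2=(x_1\partial_1-x_2\partial_2)^2$ gives (\ref{act}).

We first take a fixed $P$ and define
$G_{jk}=s\,\delta^{(j)}(x_1-a)\,\delta^{(k)}(x_2-b-s)$, so that $G=G_{00}$.
From $t\,\delta^{(j+1)}(t)=-(j+1)\delta^{(j)}(t)$ we get
\begin{equation}
D_1G_{jk}=aG_{j+1,k}-jG_{jk}-sG_{j,k+1},\qquad
D_2G_{jk}=bG_{j,k+1}-kG_{jk}.
\end{equation}
With $U=D_1+\sigma D_2$, these relations give
\begin{gather}
aG_{10}=UG,\qquad bG_{01}=D_2G,\qquad abG_{11}=D_2UG,\nonumber\\
a^2G_{20}=(U+1)UG,\qquad b^2G_{02}=(D_2+1)D_2G .\label{Gjk}
\end{gather}
On the support of the delta functions $\rho=a(b+s)-M^2s=ab(1-z)$, and
Eq.~(\ref{act}) becomes
\begin{align}
N_1G&=ab(1-z)G_{20}-(b+s)G_{10},\nonumber\\
N_2G&=ab(1-z)G_{02}-aG_{01},\label{NG}\\
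N_{12}G&=ab(1-z)G_{11}-\tfrac12\big[aG_{10}+(b+s)G_{01}\big].\nonumber
\end{align}
We now introduce
\begin{gather}
\Phi_i=D_i(1-z)D_i=(1-z)D_i^2-zD_i,\qquad \Phi=\Phi_1+\Phi_2,\nonumber\\
\Psi=D_1(1-z)D_2+D_2(1-z)D_1=2(1-z)D_1D_2-zD,\label{ops}\\
\Gamma=N_{12}-(1-z)D_1D_2+\tfrac12D ,\nonumber
\end{gather}
where each operator acts on everything to its right. We insert (\ref{Gjk})
into (\ref{NG}) and use
\[
D_2U=D_1D_2+\sigma D_2^2+\sigma D_2,\qquad
U^2=D_1^2+2\sigma D_1D_2+\sigma^2D_2^2+\sigma(1+\sigma)D_2 .
\]
The result is
\begin{align}
N_2G&=A\,\Phi_2G,\label{E1}\\
\Gamma G&=\sigma\,\Phi_2G,\label{E2}\\
A\,N_1G&=\big[\Phi_1+\sigma\Psi+\sigma^2\Phi_2-\sigma(1-z)X\big]G.\label{E3}
\end{align}
The momentum $P$ no longer appears in the coefficients, so these equations
also hold after integration over any $F$. Equation (\ref{E1}) is an exact
relation for the energy asymmetry $A$ at every $m_{ll}$. Equation (\ref{E2})
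is the corresponding relation for $B$.

These equations cannot yet be applied to data, because $l_1$ and $l_2$ are
not distinguished. What is observed is
\begin{equation}
g=\tfrac12(G+\tilde G),\qquad \tilde G(p_1,p_2)=G(p_2,p_1).
\end{equation}
We therefore look for an operator which annihilates $G$ and is symmetric
under $p_1\leftrightarrow p_2$. The operators $D$, $N$, $\Phi$, $\Psi$ and
$\Gamma$ are symmetric. Add $A$ times (\ref{E1}) to (\ref{E3}), multiply by
$\sigma$, write $\Phi_1=\Phi-\Phi_2$, and eliminate $\Phi_2G$ with
(\ref{E2}). This gives
\begin{equation}\label{L}
LG=\sigma^2(1-z)XG,\qquad
L=(A^2-1)\Gamma+\sigma(\Phi-AN)+\sigma^2(\Psi+\Gamma).
\end{equation}
The only operator here which is not symmetric is $X$. To remove it we define
\begin{equation}
T=(1-z)D-4+5z
\end{equation}
and use the operator identities
\[
T\sigma^2(1-z)=\sigma^2(1-z)\big[(1-z)D-z\big],\qquad
\big[(1-z)D-z\big]X=\Phi-2\Phi_2 .
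\]
The first follows from $[D,z]=2z$, and the second from (\ref{ops}). Applying
$T$ to (\ref{L}) and using (\ref{E2}) once more, we find
\begin{equation}\label{TL}
TL\,G=\sigma(1-z)(\sigma\Phi-2\Gamma)\,G .
\end{equation}
Both operators are now symmetric, so the same equation holds for $\tilde G$
and for $g$. Collecting powers of $A$ and $B$, we obtain the equation for the
observed distribution,
\begin{equation}\label{master}
\boxed{\;\big[(A^2-1)\,O_1+B\,O_2+AB\,O_3+B^2\,O_4\big]\,g=0\;}
\end{equation}
where
\begin{align}
O_1&=T\,\Gamma, & O_2&=Tz\,\Phi+2z(1-z)\Gamma,\nonumber\\
O_3&=-Tz\,N, & O_4&=Tz^2(\Psi+\Gamma)-z^2(1-z)\Phi .\label{O}
\end{align}
The $O_j$ depend on the masses only through $\smax$. We denote the vector of
coefficients in (\ref{master}) by $c^*=(A^2-1,\,B,\,AB,\,B^2)$.

\section{Sum rules with experimental cuts}

There is no need to differentiate a histogram in order to use
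(\ref{master}), since the derivatives can be moved onto a function of our
choice. The measure $d\nu$ is invariant under Lorentz transformations and
under the rescaling of either momentum. At fixed $p_1$ and $s$ it is uniform
in the coordinate $\epsilon$ of (\ref{eps}). Transposition with respect to
$d\nu$ therefore sends $D_i$ to $-D_i$ and leaves $N_i$, $N_{12}$, $\Phi_i$
and $\Psi$ unchanged. It follows that
\begin{equation}
T^t=-(1-z)D-4+7z,\qquad
\Gamma^t=N_{12}-(1-z)D_1D_2+\big(z-\tfrac12\big)D+z .
\end{equation}
Let $\psi(p_1,p_2)$ be smooth, symmetric, and of compact support in $\Omega$.
We define four weights $w_j=z^{-1}O_j^t\psi$, or explicitly
\begin{align}
zw_1&=\Gamma^tT^t\psi, &
zw_2&=\Phi zT^t\psi+2\Gamma^tz(1-z)\psi,\nonumber\\
zw_3&=-NzT^t\psi, &
zw_4&=(\Psi+\Gamma^t)z^2T^t\psi-\Phi z^2(1-z)\psi .\label{w}
\end{align}
They are symmetric, so they can be evaluated for each event without ordering
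the leptons. With a common constant of proportionality, their averages are
\[
\av{w_j}\propto\int d\nu\;g\,O_j^t\psi=\int d\nu\;\psi\,O_jg .
\]
Equation (\ref{master}) thus gives the sum rule
\begin{equation}\label{sum}
(A^2-1)\av{w_1}+B\av{w_2}+AB\av{w_3}+B^2\av{w_4}=0 .
\end{equation}

The weights vanish outside the support of $\psi$. If the support lies inside
the acceptance, the rejected events would have contributed zero. Hence
{\it Eq.~(\ref{sum}) holds exactly for the average over accepted events.} A
suitable $\psi$ is any smooth symmetric function multiplied by smooth factors
which turn off before each cut is reached, and at large energy.

The argument extends to cuts which involve the rest of the event. Let $R$
denote all the other visible objects. At fixed $P$ the charge summed decay is
independent of $R$, so (\ref{sum}) holds at each fixed $(P,R)$. We may
therefore let $\psi$ depend on $R$ and take the derivatives in (\ref{w}) at
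fixed $R$, provided the weights are bounded uniformly in $R$. The usual
selections are then treated as follows.
\begin{itemize}
\item Cuts on jets or on further leptons only change $F$.
\item Cuts on lepton $P_T$ and $\eta$, on $m_{ll}$, and on the separation of
the two leptons restrict the support of $\psi$.
\item At fixed $R$, the missing momentum
$-(\vec P_{T1}+\vec P_{T2}+\vec P_{TR})$ and the distances between leptons and
jets are known functions of $p_1$ and $p_2$. Cuts on $\met$, on $M_{\rm eff}$
and on these distances restrict the support of $\psi$ in an $R$ dependent way.
\item A known nonzero efficiency inside the acceptance is removed by dividing
the weights by it.
\end{itemize}
The sum rule is linear in the event distribution. Flavor symmetric
backgrounds are therefore removed, in expectation, by the usual subtraction
of $e\mu$ pairs.

We now check the equation against moments which can be calculated directly.
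They will also be used in section 4. Take a null vector $k$ and set
$y_i=k\cdot p_i/\sqrt s$. In the $\tchi^0_2$ rest frame we have $E_1=a/2M$,
$E_2=(b+s)/2M$ and $\cos\theta_{12}=1-s/2E_1E_2$. Isotropy gives
$\av{(k\cdot p_i)(k\cdot p_j)}=k_0^2E_iE_j(1+\frac13\cos\theta_{ij})$. The
averages at fixed $z$, without cuts, are therefore
\begin{equation}\label{mom}
\av{y_1^2}_z=\kappa\,\frac{A^2}{z},\qquad
\av{y_2^2}_z=\kappa\,\frac{(1+Bz)^2}{z},\qquad
\av{2y_1y_2}_z=\kappa A\Big(\frac2z+B-1\Big),
\end{equation}
where $\kappa=b^2\av{(k\cdot P)^2}/(3M^4\smax)$ is positive, and finite if the
$\tchi^0_2$ energy has a second moment. Put $Y=y_1^2+y_2^2$ and $Z=2y_1y_2$.
Equation (\ref{act}) remains valid when $P$ is replaced by $k$, and gives
\begin{equation}\label{YZ}
NY=4Z,\quad N_{12}Y=Y,\quad X^2Y=4Y;\qquad
NZ=2Y,\quad N_{12}Z=2Z,\quad XZ=0 .
\end{equation}

Write $d\nu=d\omega\,dz/z$, where $\omega=(p_1/\sqrt s,\,p_2/\sqrt s)$. The
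$z$ distribution is flat, so $\int d\omega\,Yg$ and $\int d\omega\,Zg$ are
$\av Y_z$ and $\av Z_z$ up to a common constant. To project an equation onto
$Y$ or $Z$, we move $N$, $N_{12}$ and $X$ onto that function and replace $D$
by $2z\,d/dz$. In units of $\kappa$, the projections onto $Y$ are
\begin{align*}
\Gamma g&\to 4B-2Bz+2B^2z,\\
\Phi g&\to(A^2+1)(4/z-2)+4B(1-z)+B^2(4z-6z^2),\\
\Psi g&\to2(A^2+1)-4B(1-z)-2B^2z^2,\\
Ng&\to4A(2/z+B-1).
\end{align*}
They give $Lg\to2\sigma^2(1-z)[(1-A^2)/z+2B+B^2z]$. Both sides of (\ref{TL})
then become
\[
-2(1-z)\big[B^2(1-A^2)z(2-z)+2B^3z^3-B^4z^3(2-3z)\big],
\]
as required.

\section{Model independent determination of three masses}

The true masses satisfy the sum rules. We now show that no other masses do.

Let $W\subset\Omega$ be a nonempty open region of accepted lepton momenta,
symmetric in the two leptons. Any selection on the rest of the event is
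included in $F$. We do not assume that the edge is known. For a trial value
$\hat s_{\rm max}$, put $\hat z=s/\hat s_{\rm max}=\lambda z$, and let
$\hat O_j$ be the operators (\ref{O}) with $z$ replaced by $\hat z$
throughout. The sum rules with real trial coefficients $c_j$ hold for all
symmetric $\psi$ supported in $W$ if and only if
\begin{equation}\label{trial}
\sum_jc_j\hat O_j\,g=0\quad\text{in }W .
\end{equation}
We consider two cases.
\begin{itemize}
\item[(a)] The distribution $g$ fails to be a real analytic function at some
point of $W$.
\item[(b)] $F$ has a real analytic density on the mass shell, and the
$\tchi^0_2$ energy has a finite second moment. The region $W$ may be
arbitrarily small.
\end{itemize}
{\it In either case, suppose that (\ref{trial}) holds, and that $\lambda=1$ or
$c_2c_4\neq0$. Then $\lambda=1$ and $c$ is proportional to $c^*$.}

Any trial spectrum has $c_2c_4=\hat B^3\ne0$, $\hat A=c_3/c_2$ and
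$\hat B=c_4/c_2$. The statement thus says that the sum rules fix $A$, $B$ and
$\smax$, and with them all three masses.

Case (a) always occurs for the standard selection
\begin{equation}\label{std}
P_{Ti}>P_T^{\rm cut},\qquad|\eta_i|<\eta^{\rm cut},\qquad
s_-<s<s_+\quad(0\le s_-<s_+\le\smax),
\end{equation}
as long as some signal passes it. From any point of this region, move the two
lepton directions together along a line in the $(\eta,\phi)$ plane, and raise
both $P_{Ti}$ so that $s$ stays fixed. The path stays in the region and
reaches arbitrarily large energies. There $g$ vanishes, because $F$ has
bounded support at any collider. If $g$ were analytic, it would vanish on
every connected component of the region. {\it For the cuts (\ref{std}), the
three masses are therefore uniquely determined for every production process.}

We first prove the statement in case (a). We use the analytic wave front set
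$\WF(f)$ of a distribution $f$. It is a conic set of nonzero covectors, whose
base points are the points where $f$ is not analytic. Suppose that $Hf=0$,
where $H$ is a differential operator with analytic coefficients and real
principal symbol $h$. We need two standard results. First, $h=0$ on $\WF(f)$
(\cite{Hbook}, Theorem 8.6.1). Second, $\WF(f)$ is invariant under the
Hamiltonian flow of $h$, wherever the Hamiltonian vector field is linearly
independent of the field which rescales the covector \cite{prop}.

We take $\ln E_i$ and the lepton directions as coordinates. Let $d_i$, $n_i$,
$n_{12}$ be the principal symbols of $D_i$, $N_i$, $N_{12}$, with factors of
$\sqrt{-1}$ dropped, and let $u=d_1+\sigma d_2$. By (\ref{E1})--(\ref{E3}),
the functions
\begin{equation}\label{h}
h_1=n_1-\frac{1-z}{A}u^2,\qquad h_2=n_2-A(1-z)d_2^2,\qquad
h_{12}=n_{12}-(1-z)ud_2
\end{equation}
vanish on $\WF(G)$. On this set $(d_1,d_2)\ne(0,0)$. Otherwise $n_1=n_2=0$,
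and since each $n_i$ is a sum of two squares, all six components of the
covector would vanish.

The singularities of $G$ and $\tilde G$ cannot cancel in $g$, except possibly
at two values of $s$. Indeed, on $\WF(\tilde G)$ the functions (\ref{h})
vanish with $1\leftrightarrow2$. For a covector in both sets, comparing
$n_1$, $n_2$ and $n_{12}$ gives
\[
(d_1+\sigma d_2,\;Ad_2)=\pm(Ad_1,\;d_2+\sigma d_1).
\]
This has a nonzero solution only if $\sigma=|1\mp A|$. At all other values of
$\sigma$, every point of $\WF(G)$ belongs to $\WF(g)$.

In case (a), $\WF(G)$ has a point over $W$. We claim that the values of
$(z,d_1,d_2)$ on the part of $\WF(G)$ over $W$ then include an open subset of
$\mathbb R^3$. At fixed directions and covector components,
$z\propto E_1E_2$, $n_1\propto E_2/E_1$, $n_2\propto E_1/E_2$, and $n_{12}$
does not depend on the energies. The Poisson brackets of $n_1$, $n_2$,
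$n_{12}$ with $z$ vanish. Hamilton's equations on the set where (\ref{h})
vanish therefore give the following velocities
$(\dot z/z,\dot d_1,\dot d_2)$ for the flows of $h_2$ and $h_{12}$:
\begin{align*}
v_2&=Ad_2\,\big(-2(1-z),\;-d_2,\;(1-2z)d_2\big),\\
v_{12}&=\big(-(1-z)[u+(1+\sigma)d_2],\;r,\;r\big),\qquad
r=d_2\,[(1-z)\sigma d_2-zu].
\end{align*}
Rescaling the covector has velocity $v_0=(0,d_1,d_2)$. The determinant is
\begin{equation}
\det(v_2,v_{12},v_0)=-A(1-z)d_2^2
\Big\{[d_1+(1-2z)d_2]^2+4(1-z)(\sigma+z)d_2^2\Big\},
\end{equation}
which is nonzero for $d_2\ne0$. For $d_2=0$ we have
$v_{12}=(-(1-z)d_1,0,0)$ and $v_0=(0,d_1,0)$, while the flow of $h_1$ has
$\dot d_2=-d_1^2/A\ne0$. At every point there are thus two Hamiltonian flows
whose velocities, together with $v_0$, are independent. These two flows and
the rescaling preserve $\WF(G)$. Composing them for short times and applying
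the inverse function theorem proves the claim.

Where the functions (\ref{h}) vanish, the third order symbol of the operator
in (\ref{trial}) equals $(1-\hat z)(d_1+d_2)\,q$, with
\begin{align}
q={}&(c_1+c_4\hat z^2)\big[(1-z)ud_2-(1-\hat z)d_1d_2\big]
+c_2\hat z(1-\hat z)(d_1^2+d_2^2)\nonumber\\
&-c_3\hat z(1-z)\big(u^2/A+Ad_2^2\big)+2c_4\hat z^2(1-\hat z)d_1d_2 .
\end{align}
The symbol vanishes on $\WF(g)$ over $W$. By the last two paragraphs, the
polynomial $q(z,d_1,d_2)$ vanishes on an open set, and hence identically. The
coefficient of $d_1^2$ gives $Ac_2(1-\lambda z)=c_3(1-z)$ for all $z$, so
$c_2\ne0$ implies $\lambda=1$. For $\lambda=1$,
\[
\frac{q}{z(1-z)}=\Big(c_2-\frac{c_3}A\Big)d_1^2
+\Big(c_4-\frac{Bc_3}A\Big)zd_2(2d_1+Bzd_2)+(Bc_1+c_2-Ac_3)d_2^2 .
\]
Therefore
\begin{equation}\label{prop}
c_3=Ac_2,\qquad c_4=Bc_2,\qquad Bc_1=(A^2-1)c_2 ,
\end{equation}
that is, $c=(c_2/B)\,c^*$. This completes case (a).

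We turn to case (b). Performing the integral in (\ref{G}) shows that $G$ is a
constant times the mean of the density of $F$, taken with respect to
$d^3P/P^0$, over the circle
\begin{equation}\label{circle}
P=\frac{(b+s)p_1+ap_2}{s}+P_\perp,\qquad|P_\perp|^2=\frac{ab(1-z)}{s}.
\end{equation}
Hence $g$ is analytic in $\Omega$, and (\ref{trial}) extends from $W$ to all
of $\Omega$. We may then project it onto $Z$ as in section 3.\footnote{To
justify the integration by parts in $\omega$, multiply $Z$ by a smooth cutoff
function of $\gamma/\gamma_0$, where $\gamma=(E_1+E_2)/\sqrt s$. The operator
$D$ does not act on this product. First and second derivatives of
$p_i/\sqrt s$ along $X$, $\vec K$, $\vec J$ and $\epsilon$ are $O(\gamma)$, so
all terms are $O(\gamma^2)$ uniformly in $\gamma_0\ge1$. On compact intervals
of $z$ the second moment of $F$ makes $\gamma^2$ integrable, and
$\gamma_0\to\infty$ is allowed by dominated convergence.}
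Put $\bar B=B+\lambda-1$. Equations (\ref{mom}) and (\ref{YZ}) give, in units
of $\kappa$,
\[
\hat\Gamma g\to2A\bar B,\qquad
\hat\Phi g,\ \hat\Psi g\to\frac{4A\lambda}{\hat z},\qquad
Ng\to\frac{2(A^2+1)\lambda}{\hat z}+4B+\frac{2B^2\hat z}{\lambda}.
\]
The four polynomials
\[
e_0=-4+5\hat z,\qquad e_1=-2\hat z+3\hat z^2,\qquad e_2=\hat z^3,\qquad
e_3=\hat z(1-\hat z)
\]
are linearly independent, and $e_n=\hat T\hat z^n$ for $n=0,1,2$. In terms of
them,
\begin{align*}
\hat O_1g&\to2A\bar B\,e_0, &
\hat O_3g&\to-2(A^2+1)\lambda\,e_0-4B\,e_1-(2B^2/\lambda)\,e_2,\\
\hat O_2g&\to4A\lambda\,e_0+4A\bar B\,e_3, &
\hat O_4g&\to4A\lambda\,(e_1-e_3)+2A\bar B\,e_2 .
\end{align*}
The coefficients of $e_1$, $e_2$, $e_3$ and $e_0$ in (\ref{trial}) give
\begin{gather*}
c_3B=c_4A\lambda,\qquad c_3B^2=c_4A\lambda\bar B,\qquad
c_2\bar B=c_4\lambda,\\
c_1A\bar B+2c_2A\lambda=c_3(A^2+1)\lambda .
\end{gather*}
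The first two relations imply $c_4(\lambda-1)=0$, so $\lambda=1$. The four
relations then reduce to (\ref{prop}). This completes case (b).

For a small region, some condition on $F$ is unavoidable. Suppose that the
density of $F$ is constant on all the circles (\ref{circle}) which belong to
$W$. Then $g$ is constant in $W$, and its shape carries no information on $A$
and $B$ for any method. Such $F$ are exceptional, as we show after
Eq.~(\ref{cov}).

When $\smax$ is taken from the edge, the masses can be written in closed
form. The result for $\lambda=1$ says that the vectors
$(\av{w_1},\dots,\av{w_4})$, as $\psi$ varies, span the three dimensional
space orthogonal to $c^*$. There are therefore three functions $\psi_1$,
$\psi_2$, $\psi_3$ supported in $W$ for which the $3\times4$ matrix
${\cal M}_{kj}=\av{w_j[\psi_k]}$ has rank three. Whether a given choice has
this property can be tested on the data. Let $\Delta_j$ be the determinant of
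${\cal M}$ with column $j$ removed. Then $c^*_j\propto(-1)^j\Delta_j$, so
$\Delta_2\ne0$ and
\begin{equation}\label{AB}
\boxed{\;A=-\frac{\Delta_3}{\Delta_2},\qquad B=\frac{\Delta_4}{\Delta_2}\;}
\end{equation}
The masses follow from (\ref{masses}), with no discrete ambiguity. The
remaining ratio must satisfy $-\Delta_1/\Delta_2=(A^2-1)/B$, which is a test
of the decay hypothesis.

For $n$ independent events we replace the averages by sample means. The
weights are bounded, so the estimates (\ref{AB}) converge to the true values
and are asymptotically Gaussian. Let $Q$ be the matrix ${\cal M}$ without its
second column, $S_k=\sum_jc^*_jw_j[\psi_k]$, and $C_{kl}=\av{S_kS_l}$.
Linearizing the three equations gives the asymptotic covariance of the
estimates of $\big((A^2-1)/B,\,A,\,B\big)$ at fixed $\smax$,
\begin{equation}\label{cov}
V=\frac1{nB^2}\,Q^{-1}C\,(Q^{-1})^T .
\end{equation}
Every quantity in this formula can be estimated from the same sample.

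The rank condition holds for generic $F$ in every region $W$, including
regions made bounded by a lepton isolation cut. Take an $F_0$ as in case (b),
and three $\psi_k$ with $\Delta_2\ne0$ for $F_0$. For any $F$, the
determinant $\Delta_2$ of the mixture $(1-t)F+tF_0$, with averages normalized
before cuts, is a polynomial of degree at most three in $t$. It is nonzero at
$t=1$, so it vanishes for at most three values of $t$. The determinants are
also continuous in $F$ under weak convergence. The set of $F$ to which
(\ref{AB}) applies is therefore open and dense.

We can now compare with the earlier methods. The peak of \cite{NTK} gives $A$
up to $A\leftrightarrow1/A$, is exact only as $m_{ll}\to0$, and does not give
$B$. For example, point 5 of that paper has masses $233.0$, $157.2$ and
$121.5$ GeV. The peak measures $1/A=0.336$, while (\ref{AB}) converges to
$A=2.97$ and $B=1.20$ with events at any $m_{ll}$.

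The closest result is that of \cite{CG}, where the logarithm of the
transverse energy ratio is fitted to $\ln[(b+s)/a]$. The observation that the
$m_{ll}$ dependence contains the third mass relation belongs to that paper.
The fit assumes that the boost spreads the events evenly about the curve. The
authors report a bias when a lepton is soft compared with the $P_T$ cut, and
find that for unordered leptons the method works for some spectra and not for
others. Equation (\ref{sum}) and the uniqueness result hold for unordered
leptons, for every spectrum, and with the cuts applied.

The energy peak method \cite{AFK} requires isotropic decays and a boost
distribution which extends down to rest. It locates the peaks with an
empirical function, and the two peaks must then be assigned to the two decay
steps. None of this is needed here. The weights of \cite{KSSY1} depend on one
lepton energy. They can avoid a cut on that energy, but not cuts on $P_T$ and
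$\eta$. In the application to the top quark \cite{KSSY2}, the lost events are
supplied by Monte Carlo simulation, and the scale dependence of that
simulation is the largest uncertainty quoted. Our sum rules make no reference
to the lost events.

\section{Discussion}

We have shown that the observed lepton pair distribution of the chain
(\ref{chain}) satisfies the local equation (\ref{master}). The resulting sum
rules are independent of the production process and are exact after cuts. For
the standard selection (\ref{std}) they determine $m_{\tchi^0_2}$, $m_{\tl}$
and $m_{\tchi^0_1}$ uniquely, from any interval of $m_{ll}$ which contains
accepted signal.

The freedom to choose the interval is useful. The low $m_{ll}$ region, with
its $\gamma^*$ and quarkonium backgrounds, and the $Z$ region can be left out
without bias. If $\tchi^0_2$ decays through both $\tl_R$ and $\tl_L$, with
different edges, only one chain contributes between the two edges. That
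interval alone gives both neutralino masses and one slepton mass.

The same equations apply to other two step decays with massless visible
particles, an unpolarized parent and a scalar intermediate state. If the
visible particles can be told apart, the second order equations (\ref{E1})
and (\ref{E2}) suffice, and
\begin{equation}
A=\frac{\av{z^{-1}N_2\psi}}{\av{z^{-1}\Phi_2\psi}},\qquad
B=\frac{\av{z^{-1}\Gamma^t\psi}}{\av{z^{-1}\Phi_2\,z\psi}}
\end{equation}
for any $\psi$ supported in the acceptance for which the denominators are
nonzero. If the intermediate state has spin and the parent is unpolarized,
the squared matrix element is a function of $s$ alone. When this function is
known, one divides the weights by it.

Our result removes the errors due to the production model and to the
acceptance. It does not show that the total error is smaller than that of the
earlier methods at a given luminosity. We have performed no simulation, and
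the uniqueness proof gives no numerical bound on the covariance (\ref{cov}).
The weights contain third derivatives of $\psi$, so narrow regions and sharp
turn-off factors will be costly in statistics. One should use broad functions
and choose them to minimize (\ref{cov}). Finite widths, photon radiation,
lepton momentum resolution and backgrounds which are not flavor symmetric are
not included in (\ref{G}), and must be corrected for separately.

\begin{thebibliography}{99}
\bibitem{HP} I.~Hinchliffe, F.~E.~Paige, M.~D.~Shapiro, J.~S\"oderqvist and
W.~Yao, Phys.\ Rev.\ D {\bf 55} (1997) 5520; H.~Bachacou, I.~Hinchliffe and
F.~E.~Paige, Phys.\ Rev.\ D {\bf 62} (2000) 015009.
\bibitem{pair} H.-C.~Cheng, J.~F.~Gunion, Z.~Han, G.~Marandella and
B.~McElrath, arXiv:0707.0030; M.~Burns, K.~Kong, K.~T.~Matchev and M.~Park,
arXiv:0810.5576.
\bibitem{review} R.~Franceschini et al., ``Kinematic variables and feature
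engineering for particle phenomenology,'' arXiv:2206.13431.
\bibitem{NTK} M.~M.~Nojiri, D.~Toya and T.~Kobayashi, ``Lepton energy
asymmetry and precision SUSY study at hadron colliders,'' Phys.\ Rev.\ D
{\bf 62} (2000) 075009.
\bibitem{CG} H.-C.~Cheng and J.~Gu, ``Measuring invisible particle masses
using a single short decay chain,'' arXiv:1109.3471.
\bibitem{AFK} K.~Agashe, R.~Franceschini and D.~Kim, Phys.\ Rev.\ D {\bf 88}
(2013) 057701, arXiv:1209.0772; ``Using energy peaks to measure new particle
masses,'' JHEP {\bf 11} (2014) 059, arXiv:1309.4776.
\bibitem{KSSY1} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya,
``Boost-invariant leptonic observables and reconstruction of parent particle
mass,'' arXiv:1107.4460.
\bibitem{KSSY2} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, ``Weight
function method for precise determination of top quark mass at Large Hadron
Collider,'' arXiv:1405.2395.
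\bibitem{John} F.~John, Duke Math.\ J.\ {\bf 4} (1938) 300. See also
I.~M.~Gelfand, S.~G.~Gindikin and M.~I.~Graev, {\it Selected Topics in
Integral Geometry} (AMS, 2003).
\bibitem{Stein} C.~M.~Stein, Ann.\ Statist.\ {\bf 9} (1981) 1135.
\bibitem{spin} P.~Richardson, JHEP {\bf 11} (2001) 029; A.~J.~Barr,
Phys.\ Lett.\ B {\bf 596} (2004) 205.
\bibitem{Hbook} L.~H\"ormander, {\it The Analysis of Linear Partial
Differential Operators I}, 2nd ed.\ (Springer, 1990), sections 8.4--8.6.
\bibitem{prop} L.~H\"ormander, Comm.\ Pure Appl.\ Math.\ {\bf 24} (1971) 671;
M.~Sato, T.~Kawai and M.~Kashiwara, Lecture Notes in Math.\ {\bf 287}
(Springer, 1973) 265; N.~Hanges, Duke Math.\ J.\ {\bf 48} (1981) 269.
\end{thebibliography}

\end{document}
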